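\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Sc}{\mathcal{S}}
\DeclareMathOperator{\diam}{Diam}
\DeclareMathOperator{\dv}{div}

\title{A Short Proof of the Stability of Llarull's Theorem in Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Llarull's Theorem, the unit round metric $g_0$ is the only metric $g\geq g_0$ on the $3$-sphere with scalar curvature at least $6$. Allen-Bryden-Kazaras showed that this is stable in the volume preserving Intrinsic Flat sense when the curvature inequality fails by a small amount in $L^2$ and the Cheeger constant is bounded below. We give a short proof of their theorem. It uses spacetime harmonic functions on compact bands only, and yields an explicit upper bound for the volume.
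\end{abstract}

\maketitle

\section{Introduction}

Let $g_0$ be the unit round metric on $\Sp^n$. Llarull \cite{Lla} discovered the following rigidity property.
\begin{quote}
\emph{If $g\geq g_0$ and the scalar curvature satisfies $R_g\geq n(n-1)$, then $g=g_0$.}
\end{quote}
Gromov's \emph{Spherical Stability Problem} \cite{Gro} asks what survives when the curvature inequality holds only approximately. The sphere may then grow thin splines, or large bubbles attached by narrow necks, see \cite{Swe}. Allen-Bryden-Kazaras \cite{ABK} solved the problem for $n=3$. They used the Sormani-Wenger Intrinsic Flat distance \cite{SW} to accommodate splines, and an isoperimetric condition to exclude large bubbles. To state their result, write
\[
\delta(g)=\left\|(6-R_g)^+\right\|_{L^2(g)},\qquad
IN_1(g)=\inf_{\Omega\subset\Sp^3}\frac{|\partial\Omega|_g}{\min(|\Omega|_g,|\Sp^3\setminus\Omega|_g)}
\]
for the curvature deficit and the Cheeger constant.

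\begin{defn}
For $V,D,\overline m,\Lambda>0$, the class $\Sc(V,D,\overline m,\Lambda)$ consists of the smooth Riemannian spheres $(\Sp^3,g)$ with
\[
g\geq g_0,\quad |\Sp^3|_g\leq V,\quad \diam(\Sp^3,g)\leq D,\quad \delta(g)^{1/2}\leq\overline m,\quad IN_1(g)\geq\Lambda .
\]
\end{defn}

\begin{thm}[{\cite[Theorem 1.2]{ABK}}]\label{thm:main}
If $(\Sp^3,g_i)\in\Sc(V,D,\overline m,\Lambda)$ and $\delta(g_i)\to0$, then $(\Sp^3,g_i)$ converges to $(\Sp^3,g_0)$ in the volume preserving Intrinsic Flat sense.
\end{thm}

As in \cite{ABK}, a theorem of Allen-Perales-Sormani \cite{APS}, which does not involve curvature, reduces the problem to showing $|\Sp^3|_{g_i}\to2\pi^2$. We obtain this from an explicit inequality.

\begin{thm}\label{thm:volume}
Every smooth metric $g\geq g_0$ on $\Sp^3$ satisfies
\begin{equation}\label{eq:volume}
0\leq 1-\frac{2\pi^2}{|\Sp^3|_g}\leq\frac{\delta(g)}{2}+\frac{\sqrt{2\delta(g)}}{IN_1(g)}.
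\end{equation}
\end{thm}

The volume estimate in \cite{ABK} is of order $\delta^{1/48}$, with a constant that also depends on $V$. Hirsch-Zhang \cite[Theorem 1.6]{HZ} later proved stability in all dimensions using harmonic spinors supplied by the index theorem. Under a Cheeger bound, their result requires a pointwise bound on the curvature deficit. For an $L^2$ deficit it requires a uniform Sobolev inequality $W^{1,2}\subset L^4$, which fails along thinning splines of fixed length. To our knowledge, the argument in \cite{ABK} is the only earlier proof of Theorem \ref{thm:main} as stated.

Our main tool is the integral formula for spacetime harmonic functions of Hirsch-Kazaras-Khuri \cite{HKK}, which builds on work of Stern \cite{Ste}. The choice of equation and the comparison with the round sphere come from the proof of Llarull's Theorem by Hirsch-Kazaras-Khuri-Zhang \cite{HKKZ}. From \cite[Section 3]{ABK} we take the ratio $h$ of $|\nabla u|$ to its value in the round model, the estimate for $\nabla h$, the energy identity for $u$, and the use of the Cheeger constant to show that $h$ is close to a constant.

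The hard part of \cite{ABK} is to show that this constant is at least $1-o(1)$ and then to compare volumes on a good set. Two observations make both steps unnecessary. First, the integral formula already controls the volume defect $dV_g-dV_{g_0}$, weighted by $h$. Second, one integration by parts bounds every error by a small multiple of $\int|\nabla u|\leq\int h$. The size of $h$ therefore cancels, and we never need to know the constant. For the same reason we need no limiting solution on the punctured sphere, no pointwise gradient bound, and no special choice of poles.

Section \ref{sect:background} states the general results we quote and sets up the equation. The two observations occupy Sections \ref{sect:global} and \ref{sect:polar}, and Section \ref{sect:convergence} proves the theorems. We close with an optional direct proof of the case of \cite{APS} that is used, which shows that the diameter bound, like the volume bound, can be dropped. No result of \cite{ABK} is assumed.

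\section{Background}\label{sect:background}

\textbf{Conventions and notations:} norms, inner products, derivatives and integrals refer to $g$ unless marked otherwise. Fix any antipodal points $\pm p\in\Sp^3$ and let $\rho=\frac\pi2-d_{g_0}(p,\cdot)$ be the latitude, so that $g_0=d\rho^2+\cos^2\!\rho\;g_{\Sp^2}$. Define $J$ by $dV_{g_0}=J\,dV_g$. If $g\geq g_0$, the eigenvalues $\lambda_k^2$ of $g$ relative to $g_0$ are at least $1$, and $J^{-1}=\lambda_1\lambda_2\lambda_3\geq\max_k\lambda_k$. Hence
\begin{equation}\label{eq:metric}
0<J\leq1,\qquad|\nabla\rho|\leq1,\qquad J|v|\leq|v|_{g_0}\ \text{ for all tangent vectors }v.
\end{equation}

\subsection{Spacetime harmonic functions on bands}
A \emph{band} is a compact connected oriented manifold $M$ whose boundary components are divided into two nonempty collections $\partial_\pm M$. Let $H$ be the mean curvature of $\partial M$ with respect to the outward unit normal $n$. We use the following general existence result and Bochner formula from \cite{HKK}, in the form given in \cite[Proposition 3.1 and Lemma 3.2]{HKKZ}.

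\begin{thm}\label{thm:band}
Let $(M,g)$ be a Riemannian $3$-dimensional band, $f$ a Lipschitz function on $M$, and $\alpha\in(0,1)$. There is a solution $u\in C^{2,\alpha}(M)$ of
\begin{equation}\label{eq:pde}
\Delta u+3f|\nabla u|=0\ \text{ in }M,\qquad u=\pm1\ \text{ on }\partial_\pm M.
\end{equation}
With $\overline\nabla^2u=\nabla^2u+f|\nabla u|g$, it satisfies
\begin{multline*}
\int_M\left(\frac{|\overline\nabla^2u|^2}{|\nabla u|}+(R_g+6f^2)|\nabla u|-4\langle\nabla f,\nabla u\rangle\right)\\
+2\sum_\pm\int_{\partial_\pm M}(H\pm2f)|\nabla u|\leq4\pi\int_{-1}^1\chi(\Sigma_t)\,dt,
\end{multline*}
where $\chi(\Sigma_t)$ is the Euler characteristic of the regular level set $\Sigma_t=u^{-1}(t)$.
\end{thm}

Here and below, expressions involving division by $|\nabla u|$ are integrated over $\{\nabla u\neq0\}$. Equation \eqref{eq:pde} can be read as a linear equation with bounded drift, so the maximum principle applies. In particular,
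\begin{equation}\label{eq:max}
|u|\leq1\ \text{ in }M,\qquad\partial_nu=\pm|\nabla u|\ \text{ on }\partial_\pm M.
\end{equation}

\emph{Until the end of Section \ref{sect:polar} we assume that $g\geq\kappa^2g_0$ for some $\kappa>1$.} This assumption will be removed by scaling. Take
\[
M=\Sp^3\setminus\big(B_g(p,r)\cup B_g(-p,r)\big),\qquad\partial_\pm M=\partial B_g(\pm p,r),\qquad f=\tan\rho,
\]
where $B_g$ denotes an open geodesic ball of $g$. On $\partial_\pm M$ we have $H=-\frac2r+O(r)$ and $\pm f\geq\cot\frac r\kappa=\frac\kappa r+O(r)$. Thus, for all sufficiently small $r\in(0,1)$,
\begin{equation}\label{eq:boundary}
H\pm2f\geq0\quad\text{and}\quad\pm f\geq\frac1r\qquad\text{on }\partial_\pm M.
\end{equation}
Fix such an $r$ and let $u$ be given by Theorem \ref{thm:band}. Extend $u$ to a Lipschitz function on $\Sp^3$ by setting $u=\pm1$ on $B_g(\pm p,r)$. The model to keep in mind is $u=\sin\rho$ on the round sphere.

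\begin{lem}\label{lem:16pi}
The function $u$ satisfies
\begin{equation}\label{eq:16pi}
\int_M\left(\frac{|\overline\nabla^2u|^2}{|\nabla u|}+(R_g+6f^2)|\nabla u|-4\langle\nabla f,\nabla u\rangle\right)\leq16\pi.
\end{equation}
\end{lem}
\begin{proof}
Let $t\in(-1,1)$ be a regular value. Each component of $\Sp^3\setminus\Sigma_t$ contains one of the two removed balls, since otherwise the maximum principle would give $u\equiv t$ on it. A closed surface with $k$ components divides $\Sp^3$ into $k+1$ components, so $\Sigma_t$ is connected and $\chi(\Sigma_t)\leq2$. The boundary terms in Theorem \ref{thm:band} are nonnegative by \eqref{eq:boundary}.
\end{proof}

\subsection{Cheeger Constant}
The Cheeger constant is the best constant in the $L^1$ Poincar\'e inequality \cite[Theorem 9.6]{Li}:
\[
IN_1(g)\min_{a\in\mathbb R}\int_{\Sp^3}|w-a|\leq\int_{\Sp^3}|\nabla w|\qquad\text{for all }w\in W^{1,1}(\Sp^3).
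\]
Let $h\geq0$ be Lipschitz on $M$ and zero outside $M$. Taking $w=h\min\{1,k\,d_g(\cdot,\partial M)\}$ and letting $k\to\infty$ gives
\begin{equation}\label{eq:cheeger}
IN_1(g)\min_{a\in\mathbb R}\int_{\Sp^3}|h-a|\leq\int_M|\nabla h|+\int_{\partial M}h.
\end{equation}

\subsection{Sormani-Wenger Intrinsic Flat Convergence}
The Intrinsic Flat distance $d_{\mathcal F}$ between two closed oriented Riemannian manifolds \cite{SW} is the infimum of the masses $\mathbf M(A)+\mathbf M(B)$. Here both manifolds are embedded in a complete metric space by distance preserving maps, and $A,B$ are integral currents \cite{AK} such that $A+\partial B$ is the difference of the two images. Convergence in $d_{\mathcal F}$ is called \emph{volume preserving} if the volumes converge as well.

\begin{thm}[{\cite[Theorem 2.1]{APS}}]\label{thm:VADB}
Let $(N,g_\infty)$ be a closed connected oriented Riemannian manifold. If metrics $g_i\geq g_\infty$ on $N$ have uniformly bounded diameter and $|N|_{g_i}\to|N|_{g_\infty}$, then $(N,g_i)\to(N,g_\infty)$ in the volume preserving Intrinsic Flat sense.
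\end{thm}

\section{Global Estimates}\label{sect:global}

Our estimates are expressed through the three integrals
\[
L=\int_M|\nabla u|,\qquad I=\int_M\sec^2\!\rho\,|\nabla u|,\qquad E=\int_M(6-R_g)^+|\nabla u|.
\]
We first find the volume defect $1-J$ inside \eqref{eq:16pi}. Write $\nu=\nabla u/|\nabla u|$.

\begin{lem}\label{lem:defect}
We have $I\geq8\pi$ and
\begin{equation}\label{eq:defect}
\int_M\left(\frac{|\overline\nabla^2u|^2}{|\nabla u|}+\sec^2\!\rho\,|\nabla u|\Big(|\nabla\rho-\nu|^2+1-J\Big)\right)\leq E.
\end{equation}
\end{lem}
\begin{proof}
Let $X=\nabla\rho$ and $Y=J\partial_\rho$, where $\partial_\rho$ is the $g_0$-unit vector field along the round meridians. Then $\langle X,Y\rangle=d\rho(Y)=J$, and $|X|,|Y|\leq1$ by \eqref{eq:metric}. Since $u$ runs from $-1$ to $1$ along each meridian,
\begin{equation}\label{eq:flux}
\int_M\sec^2\!\rho\,\langle Y,\nabla u\rangle\,dV_g=\int_{\Sp^2}\int_{-\pi/2}^{\pi/2}\partial_\rho u\;d\rho\,dA_{\Sp^2}=8\pi.
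\end{equation}
In particular $I\geq8\pi$. Subtract twice \eqref{eq:flux} from \eqref{eq:16pi}, and use $f^2=\sec^2\!\rho-1$ and $\nabla f=\sec^2\!\rho\,X$, to obtain
\[
\int_M\left(\frac{|\overline\nabla^2u|^2}{|\nabla u|}+\sec^2\!\rho\,|\nabla u|\Big(6-\langle4X+2Y,\nu\rangle\Big)\right)\leq\int_M(6-R_g)|\nabla u|\leq E.
\]
Now \eqref{eq:defect} follows from the sum of the pointwise inequalities
\[
2-2\langle X,\nu\rangle\geq|X-\nu|^2,\qquad 4-2\langle X+Y,\nu\rangle\geq2-\tfrac12|X+Y|^2\geq1-J.\qedhere
\]
\end{proof}

Define $h=\sec\rho\,|\nabla u|$ on $M$, and $h=0$ elsewhere. This function is Lipschitz on $M$, and it equals $1$ in the round model.

\begin{cor}\label{cor:h}
We have $\displaystyle\int_M(1-J)h\leq E$ and $\displaystyle\int_M|\nabla h|\leq\sqrt{2IE}$.
\end{cor}
\begin{proof}
The first inequality follows from \eqref{eq:defect} because $\sec\rho\geq1$. For the second, note that $\nabla h=0$ almost everywhere on $\{h=0\}$. On the rest of $M$,
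\[
\nabla h=\sec\rho\left(\overline\nabla^2u(\nu,\cdot)+f|\nabla u|(\nabla\rho-\nu)\right).
\]
Since $|f|\leq\sec\rho$, this gives
\[
\frac{|\nabla h|^2}{\sec^2\!\rho\,|\nabla u|}\leq2\,\frac{|\overline\nabla^2u|^2}{|\nabla u|}+2\sec^2\!\rho\,|\nabla u|\,|\nabla\rho-\nu|^2.
\]
The right side has integral at most $2E$ by \eqref{eq:defect}, and the Cauchy-Schwarz inequality finishes the proof.
\end{proof}

\section{Polar Estimates}\label{sect:polar}

It remains to rule out concentration of $|\nabla u|$ near the poles. As in \cite[Lemma 4.2]{ABK}, we test the equation against a function of latitude. We choose it so that the most singular terms cancel and the boundary terms have a favorable sign.

\begin{lem}\label{lem:polar}
We have $I\leq2L$, $\ \displaystyle\int_{\partial M}h\leq12r^2L$, and $E\leq\frac12\delta(g)L$.
\end{lem}
\begin{proof}
Let $\phi=f+\frac13f^3$. Then $|\nabla\phi|=(1+f^2)^2|\nabla\rho|\leq(1+f^2)^2$, so \eqref{eq:pde} gives
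\[
\dv(\phi\nabla u)\leq\big((1+f^2)^2-3f^2-f^4\big)|\nabla u|=(2-\sec^2\!\rho)|\nabla u|.
\]
By \eqref{eq:max} and \eqref{eq:boundary}, $\phi\,\partial_nu=|\phi||\nabla u|$ on $\partial M$. The divergence theorem therefore yields
\begin{equation}\label{eq:polar}
\int_{\partial M}|\phi||\nabla u|+I\leq2L.
\end{equation}
This proves the first claim. It also proves the second, since $\sec\rho\leq2|f|\leq6r^2|\phi|$ on $\partial M$ by \eqref{eq:boundary}.

For the third, multiply \eqref{eq:pde} by $u$ and integrate by parts. We use \eqref{eq:max} and \eqref{eq:polar}, together with $2|f|\leq\sec^2\!\rho$ in $M$ and $|\phi|\geq1$ on $\partial M$, to find
\[
\int_M|\nabla u|^2=\int_{\partial M}|\nabla u|+3\int_Muf|\nabla u|\leq\int_{\partial M}|\phi||\nabla u|+\tfrac32I\leq3L.
\]
By Lemma \ref{lem:defect}, $L\geq I/2\geq4\pi>12$, so $3L\leq L^2/4$. Hence $E\leq\delta(g)\|\nabla u\|_{L^2(M)}\leq\frac12\delta(g)L$.
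\end{proof}

\section{Volume Above Distance Below Convergence}\label{sect:convergence}

We now know that the $h$-weighted average of $1-J$ is small. The Cheeger constant allows us to remove the weight.

\begin{proof}[Proof of Theorem \ref{thm:volume}]
Let $\delta=\delta(g)$, and let $\overline J=2\pi^2/|\Sp^3|_g\in(0,1]$ be the mean of $J$ with respect to $dV_g$. Suppose first that $g\geq\kappa^2g_0$ with $\kappa>1$, and let $a$ attain the minimum in \eqref{eq:cheeger}. The function $J-\overline J$ has mean zero and absolute value at most $1$. Therefore \eqref{eq:cheeger}, Corollary \ref{cor:h} and Lemma \ref{lem:polar} give
\begin{align*}
(1-\overline J)L\leq(1-\overline J)\int_{\Sp^3}h&=\int_{\Sp^3}(1-J)h+\int_{\Sp^3}(J-\overline J)(h-a)\\
&\leq E+\frac1{IN_1(g)}\left(\sqrt{2IE}+\int_{\partial M}h\right)\\
&\leq\left(\frac\delta2+\frac{\sqrt{2\delta}+12r^2}{IN_1(g)}\right)L.
\end{align*}
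Divide by $L>0$. The resulting inequality does not involve $u$, and letting $r\to0$ gives \eqref{eq:volume}.

For a general $g\geq g_0$, apply this to $\kappa^2g$ and let $\kappa\downarrow1$. The volume, the deficit and the Cheeger constant of $\kappa^2g$ all depend continuously on $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\delta(g_i)\to0$ and $IN_1(g_i)\geq\Lambda$, Theorem \ref{thm:volume} gives $|\Sp^3|_{g_i}\to2\pi^2=|\Sp^3|_{g_0}$. As $g_i\geq g_0$ and the diameters are at most $D$, Theorem \ref{thm:VADB} applies.
\end{proof}

This completes the proof. As a complement, we show that on the sphere Theorem \ref{thm:VADB} has a brief direct proof with no diameter bound. Consequently Theorem \ref{thm:main} needs only $g_i\geq g_0$, $IN_1(g_i)\geq\Lambda$ and $\delta(g_i)\to0$. The outline is that of \cite{AS,APS}: compare distances on average, pass to a large set where they are uniformly close, and fill.

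\begin{prop}
If $g_i\geq g_0$ are smooth metrics on $\Sp^3$ with $|\Sp^3|_{g_i}\to2\pi^2$, then $d_{\mathcal F}((\Sp^3,g_i),(\Sp^3,g_0))\to0$.
\end{prop}
\begin{proof}
Write $g=g_i$, $\eta=|\Sp^3|_g-2\pi^2$ and $e=d_g-d_{g_0}\geq0$. If $\gamma$ is a unit speed round geodesic and $0\leq s\leq\pi$, then \eqref{eq:metric} gives
\[
e(\gamma(0),\gamma(s))\leq\int_0^\pi(J^{-1}-1)(\gamma(t))\,dt.
\]
Integrate against $\sin^2\!s\,ds$ and over the round unit tangent bundle. The geodesic flow preserves Liouville measure and $\int(J^{-1}-1)\,dV_{g_0}=\eta$, so $\iint e\,dV_{g_0}dV_{g_0}\leq2\pi^3\eta$.

Fix $\varepsilon\in(0,1)$, let $b$ be the round volume of a round $\varepsilon$-ball, and consider the closed set $W=\{x:\int e(x,\cdot)\,dV_{g_0}\leq\varepsilon b\}$. For large $i$,
\[
|\Sp^3\setminus W|_g\leq\eta+|\Sp^3\setminus W|_{g_0}\leq\eta+\frac{2\pi^3\eta}{\varepsilon b}\leq\varepsilon.
\]
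Given $x,x'\in W$, some $y$ in the round $\varepsilon$-ball about $x$ has $e(x,y)+e(x',y)\leq2\varepsilon$. The triangle inequality then gives $e(x,x')\leq4\varepsilon$. It follows that we obtain a metric on the disjoint union of $(\Sp^3,d_g)$ and $(\Sp^3,d_{g_0})$ by declaring the distance from $x$ in the first to $y$ in the second to be
\[
\min_{w\in W}\big(d_g(x,w)+2\varepsilon+d_{g_0}(w,y)\big).
\]
Embedding this union isometrically in $\ell^\infty$ gives distance preserving maps $\varphi,\varphi_0$ of the two spheres with $\|\varphi-\varphi_0\|\leq2\varepsilon$ on $W$.

Define $\psi=\max\{\varphi_0-2\varepsilon,\min\{\varphi,\varphi_0+2\varepsilon\}\}$ coordinatewise. The maps $\varphi,\varphi_0,\psi$ are $1$-Lipschitz for $d_g$. Moreover $\psi=\varphi$ on $W$, and $\|\psi-\varphi_0\|\leq2\varepsilon$ everywhere. If $T$ is the fundamental current of $\Sp^3$, then $A=\varphi_\#T-\psi_\#T$ has mass at most $2|\Sp^3\setminus W|_g\leq2\varepsilon$. The straight line homotopy from $\varphi_0$ to $\psi$, parametrized on $[0,2\varepsilon]\times\Sp^3$, is $\sqrt2$-Lipschitz for $dt^2+g$. It defines an integral current $B$ with $\partial B=\psi_\#T-(\varphi_0)_\#T$ and $\mathbf M(B)\leq(\sqrt2)^4\,2\varepsilon|\Sp^3|_g$. Hence $d_{\mathcal F}\leq2\varepsilon+8\varepsilon|\Sp^3|_{g_i}$ for large $i$, and $\varepsilon$ was arbitrary.
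\end{proof}

\end{document}
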